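# A short proof of the Friz–Victoir theorem on two-dimensional $p$-variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friz and Victoir proved that the $p$-variation of a function of two variables over grids bounds its $(p+\varepsilon)$-variation over arbitrary rectangular partitions. They also proved that, for continuous functions, finite variation of the second kind yields a continuous control. We give a short, self-contained proof of their full theorem. It needs only the inequalities of Hölder and Minkowski for finite sums, and uses neither Young integration nor duality. In a separate complement we show that, for each $p>1$, the best constant in the theorem has order $\varepsilon^{-2}$.

## 1. Introduction

A *rectangle* is a set $A=[a,b]\times[c,d]\subset[0,T]^2$. It is *degenerate* if $a=b$ or $c=d$. For $f:[0,T]^2\to\mathbb R$ put
$$f(A)=f(b,d)-f(a,d)-f(b,c)+f(a,c),\qquad f(\emptyset)=0 .$$
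This increment vanishes on degenerate rectangles and is additive when a rectangle is cut in two.

A *partition* of a rectangle $R$ is a finite family of rectangles with disjoint interiors and union $R$. A *grid* is a partition obtained as the product of dissections of the two sides of $R$. For $1\le p<\infty$ set
$$V_p(R)=\sup_{G\text{ grid of }R}\Big(\sum_{A\in G}|f(A)|^p\Big)^{1/p},\qquad
N_p(R)=\sup_{\Pi\text{ partition of }R}\Big(\sum_{A\in \Pi}|f(A)|^p\Big)^{1/p}.$$
These are the $p$-variation $V_p(f;R)$ and the controlled $p$-variation $|f|_{p\text{-var};R}$ of [1].

A function $\omega$ from rectangles to $[0,\infty)$ is *super-additive* if $\sum_i\omega(R_i)\le\omega(R)$ whenever $\{R_i\}$ is a partition of $R$. It is a *2D control* if it also vanishes on degenerate rectangles and is continuous in $(a,b,c,d)$.

**Theorem** (Friz–Victoir [1, Theorem 1]). *Let $f:[0,T]^2\to\mathbb R$ be any function, let $1\le p<\infty$, and let $\varepsilon>0$.*

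*(i) $N_1(R)=V_1(R)$ for every rectangle $R$.*

*(ii) There is a constant $\kappa\ge1$, depending only on $p$ and $\varepsilon$, such that for every rectangle $R$*
$$\kappa^{-1}N_{p+\varepsilon}(R)\le V_p(R)\le N_p(R).$$

*(iii) If $N_p([0,T]^2)<\infty$, then $N_p^p$ is super-additive.*

*(iv) If moreover $f$ is continuous, then $\omega=N_p^p$ is a 2D control, and $|f(R)|^p\le\omega(R)$ for every rectangle $R$.*

### Previous work

The substance of the theorem lies in the first inequality of (ii) and the continuity in (iv). The only earlier proof I know is that of [1]; later work such as [2] quotes the result.

For (ii), Friz and Victoir write $\sum_k|f(Q_k)|^{p+\varepsilon}$ as the discrete integral of a dual step function against $f$. They bound the variation of that step function by a case analysis of corners. They then apply the Young–Towghi maximal inequality [3], which their appendix proves by two nested point-removal arguments.

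For (iv), they prove an approximate subadditivity inequality for $N_p^p$ with an error term, and then treat inner and outer continuity separately.

### What is new

* **A direct proof of (ii).** Any $n$ non-overlapping rectangles involve at most $2n$ coordinates on each axis. Hence each of them can be assembled from $O(\log^2 n)$ cells, drawn from a common list of $O(\log^2n)$ grids. Applied to the $n$ largest increments of a partition, this shows that the $n$-th largest is $O(n^{-1/p}\log^2n)\,V_p$, and (ii) follows by summation. This replaces the dual function, the corner analysis and the Young–Towghi inequality.
* **A shorter proof of (iv).** The root $N_p$ is lower semicontinuous and is subadditive with no error term. Both facts are immediate, and together with (iii) they give continuity.
* **The optimal order of $\kappa$.** Section 3 shows that the dyadic estimate is sharp for $p>1$. That section is not used in the proof of the theorem.

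Splitting an interval into dyadic pieces is the classical device of Rademacher and Menshov. Lewko and Lewko [4, §3] use it for variation norms. Two-parameter versions appear in Krause, Mirek and Trojan [5, §3] and in Kosz, Langowski, Mirek and Plewa [6, §3], who also split disjoint rectangles in this way. The point here is to build a new dyadic system for each $n$, from the coordinates of the $n$ largest increments only. The loss then depends on the rank of an increment and not on the size of the partition.

The easy arguments for (i) and (iii), and the strip inequality (3) below, are those of [1].

## 2. Proof of the theorem

A *packing* of $R$ is a finite family of non-degenerate rectangles in $R$ with disjoint interiors. Prolonging all their sides gives a grid of $R$ in which each member of the packing is a union of cells. Adding the unused cells to the packing gives a partition. Conversely, a partition without its degenerate members is a packing. So the supremum defining $N_p(R)$ may be taken over packings. In particular, $N_p$ is monotone under inclusion.

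### Parts (i) and (iii)

Grids are partitions, so $V_p\le N_p$. Passing from a packing to the grid just described does not decrease $\sum|f(A)|$, by the triangle inequality. This proves (i).

Let $R_1,\dots,R_k\subset R$ have disjoint interiors. Packings of the $R_i$ together form a packing of $R$. Taking suprema gives $\sum_iN_p(R_i)^p\le N_p(R)^p$, which proves (iii).

### Part (ii)

**Lemma.** *If $Q_1,\dots,Q_n$ is a packing of $R$ and $L_n=\log_2(4n)$, then*
$$\Big(\sum_{k=1}^n|f(Q_k)|^p\Big)^{1/p}\le 4L_n^2\,V_p(R).\tag{1}$$

*Proof.* Let $x_0<\dots<x_m$ be the abscissae of the corners of the $Q_k$, so that $m<2n$. For integers $i,r\ge0$ with $(r+1)2^i\le m$, call $[x_{r2^i},x_{(r+1)2^i}]$ a *dyadic interval of level $i$*. There are at most $L_n$ levels.

Each interval $[x_s,x_t]$ with $s<t$ is tiled by the maximal dyadic intervals it contains. At most two of these have the same level. Indeed, if there were three, both neighbours of the middle one would lie in $[x_s,x_t]$, and it would merge with one of them into a larger dyadic interval. So the tiling has at most $2L_n$ pieces.

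Do the same with the ordinates, and call the products of dyadic intervals *dyadic rectangles*. Those with a given pair of levels are cells of a single grid of $R$. Hence
$$\sum_{D\text{ dyadic}}|f(D)|^p\le L_n^2\,V_p(R)^p.$$
The tilings of its two sides cut each $Q_k$ into at most $4L_n^2$ dyadic rectangles. None is used twice, because the $Q_k$ have disjoint interiors. By additivity and Hölder's inequality,
$$\sum_{k=1}^n|f(Q_k)|^p\le(4L_n^2)^{p-1}\sum_{D\text{ dyadic}}|f(D)|^p\le(4L_n^2)^p\,V_p(R)^p.\qquad\square$$

Now take any packing of $R$, numbered so that $|f(Q_1)|\ge|f(Q_2)|\ge\cdots$. The lemma, applied to its first $n$ members, gives
$$|f(Q_n)|\le 4L_n^2\,n^{-1/p}\,V_p(R).\tag{2}$$
Put $q=p+\varepsilon$ and sum the $q$-th powers. This gives $N_q(R)\le\kappa V_p(R)$ with
$$\kappa=4\Big(\sum_{n\ge1}L_n^{2q}\,n^{-q/p}\Big)^{1/q},$$
which is finite because $q>p$. This proves (ii).

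### Part (iv)

Write $N=N_p$. It is finite, vanishes on degenerate rectangles, and satisfies $|f(R)|\le N(R)$. By (iii), only continuity remains to be proved.

**Step 1: $N$ is lower semicontinuous.** For $R=[a,b]\times[c,d]$ let $\psi_R(u,v)=(a+u(b-a),\,c+v(d-c))$. Then
$$N(R)^p=\sup_{\Pi\text{ partition of }[0,1]^2}\ \sum_{A\in\Pi}|f(\psi_R(A))|^p,$$
both sides being zero if $R$ is degenerate. This is a supremum of continuous functions of $(a,b,c,d)$.

**Step 2: thin strips are small.** Let $\sigma(s,t)=\sigma(t,s)$ be the value of $N$ on the vertical strip of $[0,T]^2$ between the abscissae $s$ and $t$. By (iii),
$$\sigma(s,t)^p\le\begin{cases}\sigma(s,T)^p-\sigma(t,T)^p,& t\ge s,\\ \sigma(s,0)^p-\sigma(t,0)^p,& t\le s.\end{cases}\tag{3}$$
By Step 1, both expressions on the right have upper limit at most $0$ as $t\to s$. Thus $\sigma(s,t)\to0$ as $t\to s$. The same holds for the corresponding function $\tau$ of horizontal strips.

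**Step 3: moving the sides.** Suppose $R$ is cut into two rectangles $R_1,R_2$. Then $f(A)=f(A\cap R_1)+f(A\cap R_2)$ for every rectangle $A\subset R$. As $A$ runs through a packing of $R$, the non-degenerate rectangles among the $A\cap R_i$ form a packing of $R_i$. Minkowski's inequality gives
$$N(R)\le N(R_1)+N(R_2).$$
So pushing a side of a rectangle outwards from $s$ to $t$ increases $N$ by at most $\sigma(s,t)$ for a vertical side, or $\tau(s,t)$ for a horizontal one.

Let $R=[a,b]\times[c,d]$ and $R'=[a',b']\times[c',d']$. Push the sides of $R$ outwards, one at a time, to reach the smallest rectangle containing both. Using monotonicity, and then exchanging $R$ and $R'$, we get
$$|N(R')-N(R)|\le\sigma(a,a')+\sigma(b,b')+\tau(c,c')+\tau(d,d').$$
By Step 2 the right side tends to $0$ as $R'\to R$. The theorem is proved. $\blacksquare$

**Remark.** The proof applies to functions on $[0,T]^\nu$, for any $\nu\ge1$, with values in any normed space. In the lemma there are then at most $L_n^\nu$ grids and at most $(2L_n)^\nu$ pieces per box, so $4L_n^2$ becomes $(2L_n)^\nu$. In Step 3 one moves $2\nu$ faces.

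## 3. Complement: the dyadic estimate is sharp

Let $\kappa^*(p,\varepsilon)$ be the least constant for which (ii) holds. The explicit constant in [1], with a suitable choice of its free parameter, is $O_p(\varepsilon^{-2})$. The lemma recovers this bound, and a matching lower bound holds. I have not seen the lower bound in the literature. In this section $C\ge1$ denotes constants that depend only on $p$.

**Proposition.** *For $p\ge1$ and $0<\varepsilon\le1$ we have $\kappa^*(p,\varepsilon)\le C\varepsilon^{-2}$. If $p>1$, then also $\kappa^*(p,\varepsilon)\ge C^{-1}\varepsilon^{-2}$, and the factor $4L_n^2$ in (1) cannot be replaced by $o(\log^2n)$.*

*Proof of the upper bound.* We may assume $V_p(R)=1$. Order a packing as in (2) and put $w_n=|f(Q_n)|$, so that $w_n\le Cn^{-1/(2p)}$. With $\delta=\varepsilon/(2p)$, inequality (1) gives
$$\sum_nw_n^{p+\varepsilon}\le C\sum_nw_n^p\,n^{-\delta}
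=C\delta\int_1^\infty\Big(\sum_{n\le t}w_n^p\Big)\frac{dt}{t^{1+\delta}}
\le C\delta\int_1^\infty\frac{\log^{2p}(4t)}{t^{1+\delta}}\,dt\le C\varepsilon^{-2p}.$$
The last step is the substitution $t=e^{s/\delta}$. Now take $(p+\varepsilon)$-th roots. $\square$

*Proof of the lower bounds.* Let $p>1$. We use logarithmic peaks, as in the classical examples for the Rademacher–Menshov inequality. We place them at random, so that no single grid passes close to many of them.

**The profile.** For an integer $m\ge2$ define $\phi(k)=\max\{0,\log(m/(1+|k|))\}$ on $\mathbb Z$. Its total variation is $2\log m$. For an integer $h\ge1$ we have
$$|\phi(k+h)-\phi(k)|\le\log(1+h/r),\qquad r=1+\min(|k|,|k+h|).$$
Each $r\ge1$ comes from at most four values of $k$. Comparing the sum over $r$ with an integral gives
$$\sum_{k\in\mathbb Z}|\phi(k+h)-\phi(k)|^p\le Kh,\qquad K=4\int_0^\infty\log^p(1+1/t)\,dt.\tag{4}$$
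Here $K<\infty$ because $p>1$.

**The function.** By rescaling we may work on $R=[0,3m^3]^2$. Divide $R$ into $n=m^4$ square blocks of side $3m$. For a block $B$ with lower left corner $(\alpha,\beta)$, choose $(u_B,v_B)$ uniformly from $(\alpha,\beta)+\{m+1,\dots,2m\}^2$, independently for different blocks. On $B$ put
$$f(x,y)=\phi(\lfloor x\rfloor-u_B)\,\phi(\lfloor y\rfloor-v_B).$$
This vanishes on all block boundaries, so $f$ is well defined. The $n$ rectangles $Q_B=[\alpha,u_B]\times[\beta,v_B]$ form a packing, and $f(Q_B)=\log^2m$.

**Its grid variation.** Call a grid *fine* if it has integer coordinates and its lines include all block boundaries. There are at most $2^{6m^3}$ fine grids. Fix one, and let $X_B$ be the sum of $|f(A)|^p$ over its cells in $B$.

The variable $X_B$ is a product of two independent factors, one for each axis, of the form
$$\sum_i|\phi(x_{i+1}-u_B)-\phi(x_i-u_B)|^p,$$
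where the $x_i$ dissect a side of $B$. Each factor is at most $(2\log m)^p$. By (4), each has mean at most $m^{-1}K\cdot3m=3K$. Thus the $X_B$ are independent, have mean at most $9K^2$, and lie in $[0,M]$ with $M=(2\log m)^{2p}$.

Hoeffding's inequality [7] says that a sum of $n$ independent variables in $[0,M]$ exceeds its mean by $n$ or more with probability at most $e^{-2n/M^2}$. For $m\ge m_0(p)$ we have $2^{6m^3}e^{-2m^4/M^2}<1$. So the points $(u_B,v_B)$ can be chosen with $\sum_BX_B\le(9K^2+1)n$ for all fine grids at once. Fix such a choice.

Given an arbitrary grid, round its coordinates down, which changes no increment. Then add the block boundaries to get a fine grid. In each old cell, only the new cells at its corners can have non-zero increment, since every other new cell has two opposite sides on block boundaries. There are at most four corner cells, so Hölder's inequality gives
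$$V_p(R)^p\le4^{p-1}(9K^2+1)\,n.$$

**Conclusion.** The left side of (1) for the packing $\{Q_B\}$ equals $n^{1/p}\log^2m$, and $n=m^4$. So the order $\log^2n$ is attained. Moreover, since $1/p-1/(p+\varepsilon)\le\varepsilon$,
$$\frac{N_{p+\varepsilon}(R)}{V_p(R)}\ge C^{-1}n^{\frac1{p+\varepsilon}-\frac1p}\log^2m\ge C^{-1}m^{-4\varepsilon}\log^2m.$$
Taking $m=\lceil m_0e^{1/\varepsilon}\rceil$ gives $\kappa^*(p,\varepsilon)\ge C^{-1}\varepsilon^{-2}$. $\square$
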